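\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Prime regular Hopf algebras of GK-dimension one]
{A short proof of the Brown--Zhang theorem on prime regular Hopf
algebras of GK-dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Zhang classified the affine prime regular Hopf algebras of
Gelfand--Kirillov dimension one whose integral minor is $1$ or equals
the integral order. We give a short proof of their theorem. The powers
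of the integral annihilator filter any such algebra, the associated
graded algebra is a Taft algebra, and a single skew derivation produces
the generators and relations.
\end{abstract}

\subjclass[2020]{16T05, 16E65, 16P90}
\keywords{Hopf algebra, Gelfand--Kirillov dimension, homological
integral, Taft algebra, skew derivation}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}\label{s0.1}
Let $k$ be an algebraically closed field of characteristic zero. The
noncommutative counterparts of the connected affine algebraic groups of
dimension one are the Hopf $k$-algebras $H$ for which
\begin{quote}
$(\mathbf H)$\quad $H$ \emph{is affine and prime, has GK-dimension one,
and has finite global dimension.}
\end{quote}
Such algebras are automatically noetherian. Their study was begun by
Lu, Wu and Zhang \cite{LWZ}, and Brown and Zhang \cite{BZ} classified
them under a condition on the homological integral. The purpose of this
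paper is to give a short proof of that classification. From now on $H$
is a Hopf algebra satisfying $(\mathbf H)$.

\subsection{Examples}\label{s0.2}
The following algebras make up the list in \cite[\S3]{BZ}. Here
$n\geq2$ and $\xi$ is a primitive $n$th root of unity.
\begin{enumerate}
\item $k[x]$ with $x$ primitive, and $k[x^{\pm1}]$ with $x$ group-like.
\item The group algebra $k\mathbb D$, where
$\mathbb D=\langle g,x\mid g^2=1,\ gxg=x^{-1}\rangle$.
\item The \emph{Taft algebra} $H(n,t,\xi)$, for $0\le t<n$. It is
generated by a group-like element $g$ and an element $y$, with
\[
g^n=1,\qquad yg=\xi gy,\qquad \Delta(y)=y\otimes g^t+1\otimes y.
\]
\item The \emph{generalised Liu algebra} $B(n,w,\xi)$, for $w\geq1$,
which extends a construction of \cite{Liu1}. It is generated by central
group-like elements $x^{\pm1}$, a group-like element $g$ and an element
$y$, with
\[
yg=\xi gy,\qquad y^n=1-x^w=1-g^n,\qquad \Delta(y)=y\otimes g+1\otimes y.
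\]
\end{enumerate}

\subsection{Integral order and integral minor}\label{s0.3}
The \emph{left homological integral} $\Ext^1_H(k,H)$ is a
one-dimensional right $H$-module, so it defines a character
$\pi:H\to k$. The left and right \emph{winding automorphisms} of $\pi$
are
\[
\lambda(h)=\sum\pi(h_1)h_2,\qquad \rho(h)=\sum h_1\pi(h_2).
\]
The \emph{integral order} $io(H)$ is the order of $\pi$ under
convolution, and the \emph{integral minor} is the index
$im(H)=|\langle\lambda\rangle:\langle\lambda\rangle\cap\langle\rho\rangle|$.

\subsection{Main theorem}\label{s0.4}
We prove \cite[Theorem 0.5]{BZ} in the following form.

\begin{theorem}[Brown--Zhang]
Let $H$ satisfy $(\mathbf H)$ and put $n=io(H)$.
\begin{enumerate}
\item If $im(H)=1$, then $H$ is isomorphic as a Hopf algebra to $k[x]$,
$k[x^{\pm1}]$, $k\mathbb D$ or some $H(n,0,\xi)$.
\item If $im(H)=n>1$, then $H$ is isomorphic as a Hopf algebra to some
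$H(n,1,\xi)$ or $B(n,w,\xi)$.
\end{enumerate}
\end{theorem}

We also recover the consequence that $H$ appears in (\ref{s0.2})
whenever its PI-degree is $1$ or a prime.

\subsection{Earlier work and method}\label{s0.5}
The proof in \cite{BZ} starts from \cite[Theorem 7.1]{LWZ}, which says
that $io(H)$ is the PI-degree and that a fixed ring of the winding
automorphisms is a commutative domain. For part (b) it then identifies
the center, determines a Hopf factor of dimension $n^2$ by solving the
coassociativity equations for its structure constants, and lifts the
solution to $H$. Wu, Liu and Ding \cite{WLD} used the theorem as an
ingredient in removing the condition on $im(H)$, at the cost of one
further family. Liu \cite{Liu2} extended the same methods to certain
non-regular algebras.

Our argument uses no result of these papers. Let $J$ be the intersection
of the kernels of the powers of $\pi$. In \S2 we show that the $J$-adic
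graded algebra of $H$ is a Taft algebra; this is a quick consequence of
$H$ being hereditary. The nonsplit extension of $k$ by $\pi$ gives a
skew derivation $R$ of $H$, which induces a $q$-derivative on the graded
algebra, where $q$ is a root of unity of order $im(H)$. If $q=1$, it
follows that $H$ is cocommutative, and \S3 finishes the proof. If $q$
has order $n>1$, then $R^n=0$ because $\Ext^1_H(k,k)=0$. We show in \S4
that this makes $\ker R$ a Hopf subalgebra, and that the skew primitive
generator of $H$ is found by solving $R(y)=1$. The PI-degree is treated
in \S5.

Several ideas are borrowed. The ideal $J$ and the gradings by winding
automorphisms come from \cite{LWZ,BZ}. The division into the cases
$k[x]$ and $k[x^{\pm1}]$, and the last step in (\ref{s4.3}), follow
\cite{BZ}. Passing to a graded Hopf algebra and lifting its generators
is the strategy of Andruskiewitsch and Schneider \cite{AS}, who use the
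coradical filtration. Adic filtrations, and derivations obtained from
coactions, were used by Goodearl and Zhang \cite{GZ} for Hopf domains of
GK-dimension two. Finally, skew primitive functionals like the one
defining $R$ occur in the finite duals computed in \cite{BCJ,LL}. There
they are obtained from the classification, while here they are used to
prove it.

\section{Preparations}

\subsection{Notation and quoted results}\label{s1.1}
We follow \cite{Mo} for Hopf algebras. We write $H^+=\ker\epsilon$,
$Z(H)$ for the center, $H^*$ for the convolution algebra, $k_\alpha$ for
the one-dimensional module with character $\alpha$, and $V^\sigma$ for
the fixed space of an operator $\sigma$ on $V$. Apart from textbook
algebra, we quote three results. The first two are already needed to
define $\pi$.
\begin{enumerate}
\item A prime affine algebra of GK-dimension one is noetherian and is a
finite module over its center, which is affine \cite{SSW}.
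\item An affine noetherian PI Hopf algebra is Artin--Schelter
Gorenstein, with injective dimension equal to its GK-dimension
\cite[Theorems 0.1 and 0.2]{WZ}. For our algebra, of finite global
dimension, this means that $H$ is hereditary and
$\dim\Ext^1_H(k,H)=1$.
\item A commutative affine Hopf domain of dimension one is $k[x]$ or
$k[x^{\pm1}]$, as in (\ref{s0.2})(a) \cite[Theorem 20.5]{Hu}.
\end{enumerate}
A nonzero ideal of a prime PI ring meets the center
\cite[Chapter 13]{MR}. Since $Z(H)$ is an affine domain of dimension
one, it follows from (a) that
\begin{equation}\label{justinf}
\text{every nonzero ideal of $H$ has finite codimension.}
\end{equation}
Put $(m)_q=1+q+\dots+q^{m-1}$. The $q$-binomial theorem gives
\begin{equation}\label{qbin}
(a+b)^n=a^n+b^n\quad\text{if $ba=qab$ and $q$ has order $n$.}
\end{equation}

\subsection{Winding automorphisms}\label{s1.2}
The algebra automorphisms $\lambda$ and $\rho$ commute, and
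\begin{equation}\label{wind}
\Delta\lambda=(\lambda\otimes\id)\Delta,\quad
\Delta\rho=(\id\otimes\rho)\Delta,\quad
S\lambda=\rho^{-1}S,\quad S\rho=\lambda^{-1}S.
\end{equation}
Set $\tau=\lambda^{-1}\rho$, so that
$\tau(h)=\sum\pi^{-1}(h_1)h_2\pi(h_3)$. This is a Hopf algebra
automorphism of $H$, and
\begin{equation}\label{conj}
f\circ\tau=\pi^{-1}f\pi\qquad(f\in H^*).
\end{equation}
In particular $\pi\circ\tau=\pi$.

\begin{lemma}
\begin{enumerate}
\item For a character $\alpha$, the space $\Ext^1_H(k,k_\alpha)$ is
one-dimensional if $\alpha=\pi$ and is zero otherwise.
\item The order $n$ of $\pi$ is finite, and $\lambda$ and $\rho$ have
order $n$. The order of $\tau$ is $im(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $k$ has a resolution of length one by finitely generated
projectives. Hence
$\Ext^1_H(k,k_\alpha)\cong\Ext^1_H(k,H)\otimes_Hk_\alpha
=k_\pi\otimes_Hk_\alpha$.

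(b) A central element acts on $\Ext^1_H(k,H)$ in the same way through
either argument, so $\pi=\epsilon$ on $Z(H)$. As $\rho$ preserves
$Z(H)$, the characters $\pi^{i+1}=\pi\circ\rho^i$ and
$\pi^i=\epsilon\circ\rho^i$ agree on $Z(H)$. Thus every $\pi^i$ factors
through the finite dimensional algebra $H/(Z(H)\cap H^+)H$, and $n$ is
finite. Since $\lambda^i$ and $\rho^i$ are the winding automorphisms of
$\pi^i=\epsilon\circ\lambda^i=\epsilon\circ\rho^i$, both $\lambda$ and
$\rho$ have order $n$, and $\lambda^i=\rho^j$ forces $i\equiv j\pmod n$.
So $\langle\lambda\rangle\cap\langle\rho\rangle=\{\lambda^i:\tau^i=\id\}$.
\end{proof}

In particular $\lambda$, $\rho$ and $\tau$ are diagonalisable.

\section{The $J$-adic filtration}

\subsection{The graded algebra}\label{s2.1}
Let $J=\bigcap_i\ker\pi^i$. This is a Hopf ideal, and $H/J$ is the
algebra of functions on the cyclic group $\langle\pi\rangle$. So
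$H/J=k\langle\gamma\rangle$ is the group algebra of a cyclic group of
order $n$, and $\xi:=\pi(\gamma)^{-1}$ is a primitive $n$th root of
unity. Since $\Delta(J^m)\subseteq\sum_iJ^i\otimes J^{m-i}$, the algebra
\[
\gr H=\bigoplus_{m\geq0}J^m/J^{m+1}
\]
is a graded Hopf algebra. The maps $\lambda$ and $\rho$ preserve $J$.
They induce on $\gr H$ the winding automorphisms of the character which
is $\pi$ in degree zero and vanishes in positive degrees, and we keep
the same names for these.

\begin{proposition}
\begin{enumerate}
\item There are $u\in J/J^2$ and an integer $t$ such that
\[
u\gamma=\xi\gamma u,\qquad \Delta(u)=u\otimes\gamma^t+1\otimes u,
\]
and the elements $u^m\gamma^i$, for $m\geq0$ and $0\le i<n$, are a basis
of $\gr H$. The image of $u$ spans $J/JH^+$.
\item $\bigcap_mJ^m=0$.
\item Put $q=\xi^{-t}$. Then
\[
\lambda(\gamma)=\rho(\gamma)=\xi^{-1}\gamma,\qquad
\lambda(u)=u,\qquad \rho(u)=qu.
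\]
Thus $\tau$ acts on $J^m/J^{m+1}$ as $q^m$. The order of $q$ is $im(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) As left $H$-modules,
\[
J/JH^+\cong\Tor_1^H(H/J,k)=\bigoplus_{i=0}^{n-1}\Tor^H_1(k_{\pi^i},k).
\]
Here $H$ acts on the $i$th summand through $\pi^i$, and the dual of that
summand is $\Ext^1_H(k,k_{\pi^i})$. By Lemma \ref{s1.2}(a), $J/JH^+$ is
one-dimensional, with left action given by $\pi$.

Let $V=J/J^2$. As $\gamma$ is a unit and
$\lambda(\gamma)=\xi^{-1}\gamma$, the eigenspace decomposition of
$\lambda$ on $V$ is $V=\bigoplus_{i=0}^{n-1}V^\lambda\gamma^i$. So
$V^\lambda$ maps bijectively onto $V/V(\gamma-1)=J/JH^+$. Hence
$V^\lambda=ku$ for some $u$, and $V$ is a free right $H/J$-module with
basis $u$. The element $\gamma^{-1}u\gamma$ lies in $V^\lambda$ and has
the same image as $\xi u$ in $J/JH^+$, so it equals $\xi u$.

The element $\Delta(u)$ has degree one and is fixed by
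$\lambda\otimes\id$. It therefore has the form $u\otimes c+1\otimes v$
with $c\in k\langle\gamma\rangle$ and $v\in V$. The counit axiom gives
$v=u$ and $\epsilon(c)=1$, and coassociativity shows that $c$ is
group-like. So $c=\gamma^t$ for some $t$.

Because $H$ is hereditary, $J$ is a flat right module, and
multiplication gives isomorphisms $J\otimes_HJ^m\cong J^{m+1}$. Hence it
gives isomorphisms
\[
V\otimes_{H/J}(J^m/J^{m+1})\cong J^{m+1}/J^{m+2}.
\]
In other words, left multiplication by $u$ is a bijection from degree
$m$ to degree $m+1$. This yields the basis.

(b) By (a) the ideal $\bigcap_mJ^m$ has infinite codimension. Apply
\eqref{justinf}.

(c) The formulas follow from (a). By (b), every eigenvector of $\tau$ in
$H$ has a nonzero leading term in $\gr H$, with the same eigenvalue. As
$\tau$ is diagonalisable, it has the same order on $H$ as on $\gr H$.
Now use Lemma \ref{s1.2}(b).
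\end{proof}

\subsection{Classical components}\label{s2.2}
Put
\[
C=H^\tau,\qquad Z=H^\lambda\cap H^\rho=C^\lambda.
\]
In the language of \cite{BZ}, $Z$ is the classical component and
$H^\lambda$ is the left classical component.

\begin{lemma}
\begin{enumerate}
\item $H^\lambda$ is a commutative domain, and $\gr H^\lambda=k[u]$ for
the filtration induced from $H$.
\item Suppose that $C$ is a subcoalgebra. Then the eigenspaces of
$\lambda$ on $C$ are subcoalgebras, and $Z$ is a Hopf subalgebra,
isomorphic to $k[x]$ or $k[x^{\pm1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking $\lambda$-invariants is exact, so
$\gr H^\lambda=(\gr H)^\lambda=k[u]$. By Proposition \ref{s2.1}(b),
$H^\lambda$ is a domain. If $a\in H^\lambda\cap J$ lifts $u$, then
$H^\lambda\subseteq k[a]+J^m$ for every $m$. So commutators of elements
of $H^\lambda$ lie in $\bigcap_mJ^m=0$.

(b) On $C$ we have $\lambda=\rho$. So \eqref{wind} shows that each
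eigenspace is a subcoalgebra and that $S(Z)\subseteq Z$. The group
$G=\langle\lambda,\rho\rangle$ is finite. By Noether's theorem, $Z(H)^G$
is affine and $Z(H)$ is a finite module over it. Then $H$ and its
submodule $Z=H^G$ are finite modules over $Z(H)^G$, so $Z$ is affine of
dimension one. It is a commutative domain by (a), and (\ref{s1.1})(c)
applies.
\end{proof}

\subsection{A skew derivation}\label{s2.3}
Let $\mathcal D$ be the space of all $E\in H^*$ such that
\begin{equation}\label{der}
E(ab)=\pi(a)E(b)+E(a)\epsilon(b)\qquad(a,b\in H).
\end{equation}
These functionals are the off-diagonal entries of the extensions of $k$
by $k_\pi$, and they vanish on $JH^+\supseteq J^2$. If $E$ vanishes on
$J$, its extension is a module over the semisimple algebra $H/J$, and so
splits. By Lemma \ref{s1.2}(a), the restriction map
$\mathcal D\to(J/JH^+)^*$ is therefore nonzero. It commutes with the
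action of $\tau$, which acts as $q$ on the one-dimensional target. So we
can fix $E\in\mathcal D$ with
\[
E\circ\tau=qE,\qquad E(u)=1.
\]
Define $R:H\to H$ by $R(h)=\sum h_1E(h_2)$. Then $\epsilon R=E$, and
\begin{equation}\label{Rid}
R(ab)=\rho(a)R(b)+R(a)b,\qquad
\Delta R=(\id\otimes R)\Delta,\qquad R\tau=q\tau R.
\end{equation}

\begin{lemma}
Let $m\geq1$ and suppose that $(m)_q\neq0$. If
$h\in J^m\setminus J^{m+1}$, then $R(h)\in J^{m-1}\setminus J^m$.
\end{lemma}

\begin{proof}
The first rule in \eqref{Rid} gives $R(J^r)\subseteq J^{r-1}$ for all
$r\geq1$. So $R$ induces a map $\bar R$ of degree $-1$ on $\gr H$, which
obeys the same rule. The formula for $\Delta(u)$ gives
$\bar R(u)=E(u)=1$. Since $\rho(u)=qu$, induction gives
$\bar R(u^m\gamma^i)=(m)_q\,u^{m-1}\gamma^i$. Thus $\bar R$ is injective
in degree $m$.
\end{proof}

\section{Classification I: $im(H)=1$}

\subsection{Cocommutativity}\label{s3.1}
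In this section $im(H)=1$. Thus $\tau=\id$, $q=1$, $C=H$ and
$Z=H^\lambda$.

\begin{lemma}
$H$ is cocommutative.
\end{lemma}

\begin{proof}
Let $0\ne h\in H$, say $h\in J^m\setminus J^{m+1}$. As $k$ has
characteristic zero, repeated use of Lemma \ref{s2.3} gives
$R^m(h)\notin J$. So $(\pi^iE^m)(h)=\pi^i(R^m(h))\neq0$ for some $i$.
Hence the subalgebra $K$ of $H^*$ generated by $\pi$ and $E$ separates
the elements of $H$. By \eqref{conj}, $K$ is commutative. So $K\otimes K$
annihilates $\sum(h_1\otimes h_2-h_2\otimes h_1)$, which must be zero.
\end{proof}

\subsection{Proof of Theorem \ref{s0.4}(a)}\label{s3.2}
By Lemma \ref{s2.2}(b), $Z$ is $k[x]$ or $k[x^{\pm1}]$. If $n=1$ then
$H=Z$, so assume that $n>1$. The $\xi^{-1}$-eigenspace of $\lambda$ is
nonzero, and it is a cocommutative coalgebra over an algebraically
closed field. It therefore contains a group-like element $g$. Since
$\pi(g)=\xi^{-1}$, the image of $g$ in $H/J$ is $\gamma$. Since $g$ is a
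unit,
\[
H=\bigoplus_{i=0}^{n-1}Zg^i,\qquad g^n\in Z.
\]
The map $z\mapsto g^{-1}zg$ is a Hopf algebra automorphism of $Z$. Its
$n$th power is trivial because $Z$ is commutative, and it acts on
$\gr Z=k[u]$ by $u\mapsto\xi u$. So it has order exactly $n$.

If $Z=k[x]$, this automorphism multiplies $x$ by a primitive $n$th root
of unity $\xi'$, and the group-like element $g^n$ of $Z$ is $1$. Hence
$H\cong H(n,0,\xi')$.

If $Z=k[x^{\pm1}]$, the automorphism must be $x\mapsto x^{-1}$, so $n=2$.
Then $g^2$ is a power of $x$ which commutes with $g$, so $g^2=1$. Hence
$H\cong k\mathbb D$.\qed

\section{Classification II: $im(H)=io(H)>1$}

\subsection{The kernel of $R$}\label{s4.1}
In this section $q$ has order $n>1$. For $i\in\mathbb Z/n\mathbb Z$ let
$C_i$ be the $q^i$-eigenspace of $\tau$, so that $H=\bigoplus_iC_i$ and
$C_0=C$. Since $\tau$ is a Hopf algebra automorphism and $R\tau=q\tau R$,
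\begin{equation}\label{grading}
C_iC_j\subseteq C_{i+j},\qquad
\Delta(C_i)\subseteq\bigoplus_jC_{i-j}\otimes C_j,\qquad
R(C_i)\subseteq C_{i-1}.
\end{equation}

\begin{proposition}
$\ker R=C$, and $C$ is a Hopf subalgebra of $H$.
\end{proposition}

\begin{proof}
By \eqref{conj} we have $E\pi=q\pi E$. Applying \eqref{qbin} to
$\pi\otimes E+E\otimes\epsilon$, and using \eqref{der} and
$\pi^n=\epsilon$, we obtain
\[
E^n(ab)=\epsilon(a)E^n(b)+E^n(a)\epsilon(b).
\]
The functionals obeying this rule form the space $\Ext^1_H(k,k)$, which
is zero by Lemma \ref{s1.2}(a). So $E^n=0$, and hence $R^n=0$.

Let $i\neq0$ and $0\ne h\in C_i$, say $h\in J^m\setminus J^{m+1}$. By
Proposition \ref{s2.1}(c), $m\equiv i\pmod n$. So $(m)_q\neq0$, and
$R(h)\neq0$ by Lemma \ref{s2.3}. Thus in the sequence
\[
C_0\xrightarrow{\,R\,}C_{n-1}\xrightarrow{\,R\,}\cdots
\xrightarrow{\,R\,}C_1\xrightarrow{\,R\,}C_0
\]
every map after the first is injective. The composite is $R^n=0$, so the
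first map is zero. This proves that $\ker R=C$.

Now $(\id\otimes R)\Delta(C)=\Delta R(C)=0$, so
$\Delta(C)\subseteq H\otimes C$. By \eqref{grading},
$\Delta(C)\subseteq C\otimes C$. Finally, $C$ is a subalgebra, and it is
stable under $S$ because $S$ commutes with $\tau$.
\end{proof}

By Lemma \ref{s2.2}(b), $Z$ is now a Hopf subalgebra, equal to $k[x]$ or
$k[x^{\pm1}]$. Also \eqref{Rid} gives
\begin{equation}\label{linear}
R(hc)=R(h)c,\qquad R(ch)=\rho(c)R(h)\qquad(c\in C,\ h\in H).
\end{equation}

\subsection{Generators}\label{s4.2}

\begin{proposition}
There are $y\in C_1$ and a group-like element $g\in C$ with the following
properties.
\begin{enumerate}
\item $R(y)=1$ and $\Delta(y)=y\otimes g+1\otimes y$.
\item $\lambda(y)=y$, $\rho(y)=qy$ and $\lambda(g)=\rho(g)=qg$.
\item $gy=qyg$, and $Z$ commutes with $y$ and $g$.
\item The elements $y^ig^j$, for $0\le i,j<n$, are a basis of $H$ over $Z$.
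\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $I=R(C_1)$. By \eqref{linear}, $I$ is an ideal of $C$. By
\eqref{Rid} and \eqref{grading},
$\Delta(I)\subseteq(C\otimes C)\cap(H\otimes I)=C\otimes I$. So
$\epsilon(c)=\sum S(c_1)c_2$ lies in $I$ for every $c\in I$. Moreover
$\epsilon(I)=E(C_1)\neq0$, because $E$ is nonzero and vanishes on $C_i$
for $i\neq1$. Hence $1\in I$; that is, $R(y)=1$ for some $y\in C_1$.

Let $L=(E\otimes\id)\Delta$ and $g=L(y)$. Then $L(C)=0$, since $C$ is a
subcoalgebra on which $E$ vanishes. Coassociativity gives
$(R\otimes\id)\Delta=(\id\otimes L)\Delta$. The element
$v=\Delta(y)-1\otimes y$ satisfies
$(\id\otimes R)(v)=\Delta(1)-1\otimes1=0$. So it lies in $H\otimes C$,
and then in $C_1\otimes C$ by \eqref{grading}. Therefore
\[
(R\otimes\id)(v)=(R\otimes\id)\Delta(y)=(\id\otimes L)(1\otimes y+v)
=1\otimes g=(R\otimes\id)(y\otimes g).
\]
As $R$ is injective on $C_1$, we get $v=y\otimes g$, and so $g\in C$. We
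have $\epsilon(g)=E(y)=\epsilon R(y)=1$, and coassociativity on $y$ shows
that $g$ is group-like.

(b) Since $\pi\circ\tau=\pi$ and $\tau(y)=qy$, we have $\pi(y)=0$. So (a)
gives $\lambda(y)=y$ and $\rho(y)=\pi(g)y$. But
$\rho(y)=\lambda\tau(y)=qy$, whence $\pi(g)=q$.

(c) For $c\in C$, the elements $cy$ and $y\rho(c)$ of $C_1$ both have
image $\rho(c)$ under $R$, by \eqref{linear}. So $cy=y\rho(c)$. Thus
$gy=qyg$, and $zy=yz$ for $z\in Z$. By \eqref{der} we have
$L(ab)=\lambda(a)L(b)+L(a)b$. Applying $L$ to $zy=yz$ gives $zg=gz$.

(d) Let $0\le i<n$. From $R(y)=1$ and $\rho(y)=qy$ we get
\[
R^i(y^ic)=(1)_q(2)_q\cdots(i)_q\,c\qquad(c\in C),
\]
and the scalar is nonzero. Since $R^i:C_i\to C$ is injective, it follows
that $c\mapsto y^ic$ is a bijection from $C$ to $C_i$. Finally, $g$ is a
unit with $\lambda(g)=qg$, so the eigenspace decomposition of $\lambda$
on $C$ is $C=\bigoplus_{j=0}^{n-1}g^jZ$.
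\end{proof}

\subsection{Proof of Theorem \ref{s0.4}(b)}\label{s4.3}
By Proposition \ref{s4.2}(b), $g^n$ and $y^n$ lie in $Z$. Also
$y^n\neq0$, since $y$ is a nonzero element of the domain $H^\lambda$. By
\eqref{qbin},
\begin{equation}\label{yn}
\Delta(y^n)=y^n\otimes g^n+1\otimes y^n.
\end{equation}

Suppose that $Z=k[x]$. Then $g^n=1$, so $y^n$ is primitive and is a
nonzero multiple of $x$. By Proposition \ref{s4.2}(d), the elements
$y^mg^j$ with $m\geq0$ and $0\le j<n$ are a $k$-basis of $H$. Hence
$H\cong H(n,1,q^{-1})$.

Suppose that $Z=k[x^{\pm1}]$. This algebra has no nonzero primitive
element, so $g^n\neq1$. Replacing $x$ by $x^{-1}$ if necessary, we have
$g^n=x^w$ with $w\geq1$. As $Z$ is cocommutative, \eqref{yn} gives
\[
y^n\otimes(1-g^n)=(1-g^n)\otimes y^n.
\]
So $y^n=1-g^n$ after rescaling $y$. With Proposition \ref{s4.2}(a),(c),
we obtain a Hopf algebra map $B(n,w,q^{-1})\to H$. The monomials
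$x^ay^ig^j$ with $a\in\mathbb Z$ and $0\le i,j<n$ span $B(n,w,q^{-1})$,
and their images are a basis of $H$ by Proposition \ref{s4.2}(d). So the
map is an isomorphism.\qed

\section{The PI-degree and a question}

\subsection{Prime PI-degree}\label{s5.1}
We drop the assumption on $im(H)$. As in \cite{BZ}, the PI-degree of $H$
is the least $d$ such that $H$ embeds in the $d\times d$ matrices over a
commutative ring. The first statement below is due to Lu, Wu and Zhang
\cite[Theorem 7.1]{LWZ}, and the second to Brown and Zhang. Both follow
quickly from what we have proved.

\begin{corollary}
If $H$ satisfies $(\mathbf H)$, then its PI-degree is $io(H)$. If this
number is $1$ or a prime, then $H$ is one of the algebras in
\textup{(\ref{s0.2})}.
\end{corollary}

\begin{proof}
Let $A_m=H^\lambda/(H^\lambda\cap J^m)$. By Proposition \ref{s2.1}(a) and
Lemma \ref{s2.2}(a), $A_m$ is commutative and $H/J^m$ is a free right
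$A_m$-module on lifts of $1,\gamma,\dots,\gamma^{n-1}$. So $H/J^m$ embeds
in $M_n(A_m)$, and $H$ embeds in $M_n(\prod_mA_m)$ by Proposition
\ref{s2.1}(b).

Conversely, suppose that $H$ embeds in $d\times d$ matrices over a
commutative ring. By the Amitsur--Levitzki theorem it satisfies the
standard identity of degree $2d$. This identity is multilinear, so it
passes to $\gr H$ and to its factor $\gr H/(u^n-1)\cong M_n(k)$. Hence
$d\geq n$.

The last claim follows from Theorem \ref{s0.4}, since $im(H)$ divides $n$.
\end{proof}

\subsection{The intermediate case}\label{s5.2}
The results of \S2 hold for every value of $m=im(H)$. When $m>1$, the
calculation in (\ref{s4.1}) shows that $E^m$ satisfies \eqref{der} with
$\pi^m$ in place of $\pi$. Since $\pi^m\neq\pi$, Lemma \ref{s1.2}(a)
gives
\[
E^m=c\,(\pi^m-\epsilon)\qquad\text{for some }c\in k.
\]
The hypothesis $m=n$ makes the right hand side vanish. We have not
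treated the case $1<m<n$, in which the non-pointed examples of
\cite{WLD} occur.

\begin{question}
Does this relation lead to a comparably short proof of the complete
classification in \cite{WLD}?
\end{question}

\end{document}
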